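# Universality in Phyllotaxis: Stability of the Fibonacci Trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract:** The spirals on a pine cone or a sunflower usually come in consecutive Fibonacci numbers. The mechanical theory of Lee and Levitov derives this rule from the compression of a cylindrical lattice of repelling points, assuming that the lattice never loses stability on the way. We prove this assumption for every interaction that is completely monotone in the squared distance, including Gaussians, exponentials and all inverse powers, and also for the logarithm. The lattice twists once, passes analytically through all the Fibonacci pairs, and approaches the golden angle with an error bound independent of the interaction. The trajectories that survive unlimited compression correspond one-to-one to the noble numbers. Repulsion alone is not enough: for every finite order of monotonicity, we construct an interaction that produces the pair (2,5).

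## I. Introduction

### A. Spirals in plants

The scales of a pine cone line up along two families of helices, called parastichies. Counting the helices in each family usually gives two neighbors in the sequence 1, 2, 3, 5, 8, 13, …, and successive scales are separated by an angle near 137.5°, the golden angle. Such different plants share these numbers that an explanation should depend little on how their units interact.

Levitov [1] proposed such an explanation, and Lee and Levitov [2] developed it in full. Repelling points form a lattice on a cylinder. Growth compresses the lattice along the axis, and the lattice twists so as to remain in a local minimum of its energy.

### B. Which interactions give Fibonacci numbers?

The main theorem of [2] says that a trajectory of energy minima obeys the Fibonacci addition rule under two hypotheses:

- **(A)** The deformation is continuous and the lattice stays stable.
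- **(B)** The energy has no critical points except the square and triangular lattices.

The authors leave open the description of the interactions with these properties, and suggest that all repulsive ones qualify.

Hypothesis (A) is the substantial one. The trajectory must cross infinitely many saddles of the energy, and its minimum could merge with a maximum and vanish anywhere along the way. We show that for an explicit class of interactions, containing all the examples in [2], this never happens to the trajectory that starts from the untwisted lattice. We also show that the suggested extension to all repulsive interactions is false.

Section II describes the problem and earlier work, and Sec. III sets up the geometry. Section IV proves four differential inequalities for the energy. The main theorem is stated and proved in Sec. V. Section VI treats growth at a finite rate and gives the counterexample.

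## II. Mechanical theory

### A. Compression and stability

A lattice is specified by its divergence angle $2\pi x$ and by the ratio $y$ of its rise to the circumference of the cylinder. Compression lowers $y$, while $x$ is free.

An *equilibrium* is a point where the energy satisfies $E_x=0$. It is *nondegenerate* if $E_{xx}\ne0$. A *trajectory* is a continuous function $x(y)$ whose values are local minima of $E(\cdot,y)$. As in [2], stability always refers to variations of $x$. Displacements that destroy the lattice structure lie outside the model.

### B. Earlier work

Van Iterson [3] found the tree of cylindrical disk packings, and Adler [4] showed that contact pressure selects its Fibonacci path. Douady and Couder [5] obtained Fibonacci spirals by depositing repelling droplets one at a time. Atela, Golé and Hotton [6] analyzed a dynamical system based on that experiment rigorously. Analytical results on related physical models are due to Koch et al. [7], who found a second-order symmetry breaking, and to Kunz [8]. Flack and Nechaev [9] studied the saddles of the Dedekind-function form of Levitov's energy. I know of no earlier proof of (A) for the class treated here.

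On the analytic side, Montgomery [10] determined the signs of the first derivatives of the lattice theta function, and his results give (B) for this class. Deng and Luo [11] determined the signs of two mixed derivatives. Stability requires comparing the sizes of different derivatives, which is the purpose of Lemma 1.

The reduction to a single modular triangle, and the observation that trajectories pass through square and triangular lattices, come from [1,2]. The summation of the theta function by rows follows [10].

## III. The geometric model

### A. Lattices and tiles

Put $z=x+iy$. After the cylinder is unrolled and scaled to unit density, the lattice vector labeled by integers $(p,m)$ has squared length

$$Q_{pm}=|mz-p|^2/y .$$

The *parastichy pair* consists of the values of $|m|$ for the two shortest independent vectors.

The modular group $GL(2,\mathbb Z)$ divides the half-plane into *tiles*, each a copy of

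$$\Omega=\{\zeta=X+iY:\ 0\le X\le \tfrac12,\ |\zeta|\ge1\}.$$

The corner $i$ is the square lattice (a $\Box$ point), and the corner $\rho=e^{i\pi/3}$ is the triangular lattice (a $\triangle$ point). We call the side $|\zeta|=1$ the *unit arc*.

On a given tile, let $(p_1,m_1)$ be the shortest vector and $(p_2,m_2)$ the next shortest. With suitable signs, the tile is mapped onto $\Omega$ by

$$\zeta=\frac{m_2z-p_2}{m_1z-p_1},$$

followed if necessary by complex conjugation. Label the tile by $\xi=m_2/m_1$, the image of $z=\infty$. For finite $\xi$, the horizontal line at height $y$ becomes a *horocycle*, a circle of diameter $\Delta$ tangent to the real axis:

$$|\zeta-\xi|^2=\Delta Y,\qquad \Delta=\frac1{m_1^2y}.\tag{1}$$

### B. Cells and chains

Let $0<m<n$ and $pn-qm=\pm1$. The *cell* defined by $(p,m),(q,n)$ is the union of two tiles with parastichy pair $(m,n)$:

- the *upper tile*, with $\zeta=(mz-p)/(nz-q)$ and $\xi=m/n$;
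- the *lower tile*, with $\zeta=-(nz-q)/(mz-p)$ and $\xi=-n/m$.

Every tile with $0<\xi<1$ or $\xi<-1$ belongs to a cell. The two tiles of a cell share their $\Box$ point. We call their $\triangle$ points the *top* and the *bottom* of the cell. By (1), the heights of these three points are

$$y_{\rm top}=\frac{\sqrt3/2}{m^2-mn+n^2},\qquad y_\Box=\frac1{m^2+n^2},\qquad y_{\rm bot}=\frac{\sqrt3/2}{m^2+mn+n^2}.\tag{2}$$

A cell is *regular* if $n\le2m$. In that case $y_{\rm top}>y_\Box>y_{\rm bot}$.

The *successor* of a cell is the cell $(q,n),(p+q,m+n)$. It is always regular, and its top is the bottom of the original cell. Repeated succession gives a *chain*, along which the pairs obey the Fibonacci rule. With $\tau=(1+\sqrt5)/2$, the number

$$x_\infty=\frac{p+\tau q}{m+\tau n}\tag{3}$$

is the same for all cells of a chain. It is *noble*, meaning that its continued fraction ends in ones.

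Away from the lines $2x\in\mathbb Z$, every $\Box$ point belongs to exactly one cell. Every $\triangle$ point away from these lines has parastichy numbers $m<n<m+n$, and so is the top of a regular cell.

## IV. The energy model

### A. Admissible interactions

Write the interaction as $U(r)=f(r^2)$. We call it *admissible* if $f$ is nonconstant, $f'(\infty)=0$, and

$$(-1)^jf^{(j)}\ge0\qquad\text{for all } j\ge1.$$

By Bernstein's theorem, this means that $-f'(Q)=\int_{(0,\infty)}ae^{-aQ}\,d\mu(a)$ for a nonzero positive measure $\mu$. Examples are $e^{-r^2/r_0^2}$, $e^{-r/r_0}$, $r^{-\gamma}$ for every $\gamma>0$, and $-\ln r$.

Define

$$E(z)=\int[\Theta_a(z)-\Theta_a(i)]\,d\mu(a),\qquad \Theta_a(z)=\sum_{p,m}e^{-aQ_{pm}}.\tag{4}$$

Poisson summation gives $\Theta_a=(\pi/a)\Theta_{\pi^2/a}$. Hence the integrand is $O(ae^{-ca})$ for some $c>0$, locally uniformly even for slightly complex $x,y$. So $E$ is real analytic.

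When the lattice energy $\sum_{(p,m)\ne0}f(Q_{pm})$ converges, it differs from (4) by a constant. For long-range interactions, (4) is the usual Ewald regularization. In either case $E$ is modular invariant, so it suffices to study it on $\Omega$.

### B. Slopes of the energy

On $\Omega$ put $P=-E_X$ and $S=E_Y$.

**Lemma 1.** *For an admissible interaction, $P=N\sin(2\pi X)/2\pi$ with a smooth function $N>0$ on $\Omega$. Moreover:*

*(i) $N_X\le0$.*

*(ii) $N_Y\le-\left(6-\frac1{2Y}\right)N$.*

*(iii) $(YS)_Y>Y^3P/X$ for $Y\le\frac54$, where $P/X$ means $N$ at $X=0$.*

*(iv) $S>YN/2$ and $(Y^2S)_Y>0$ for $Y\ge\frac54$.*

**Proof.** The statements are linear in $E$. By (4) and Poisson summation, we may therefore take $E=\Theta_a$ with $a\ge\pi$. Put

$$\beta=\frac aY,\qquad L=aY,\qquad t=\frac{\pi^2Y}{a}\le L,\qquad \varepsilon=e^{-L},\qquad C=\cos2\pi X .$$

Summing row by row gives

$$\Theta_a=F(1)+2\sum_{l\ge1}\varepsilon^{l^2}F(c_l),\qquad F(C)=\sum_k e^{-\beta(k+X)^2}.$$

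Here $c_l=\cos2\pi lX$ is a Chebyshev polynomial in $C$, so $|c_l'|\le l^2$ and $|c_l''|\le l^4/3$. Jacobi's product formula, with $\nu$ running over positive integers, reads

$$F(C)=\sqrt{t/\pi}\prod_{\nu\ \rm even}(1-e^{-\nu t})\prod_{\nu\ \rm odd}(1+2Ce^{-\nu t}+e^{-2\nu t}).$$

Thus $F$, $F'$ and $F''$ are positive on $[-1,1]$, and

$$F'=FH,\qquad H=\sum_{\nu\ \rm odd}h_\nu,\qquad h_\nu=\frac1{C+\cosh\nu t}.$$

Pairing $k$ with $-k$ gives $F(C)\ge e^{-\beta/4}F(1)$. Since $Y^2\ge3/4$, we have $\beta/4\le L/3$. Since $H$ decreases with $C$, it follows that

$$F'(c)\le F'(1)\le\varepsilon^{-1/3}F'(C)\qquad(-1\le c\le1).\tag{5}$$

Also $\varepsilon^{8/3}\le e^{-4\pi/\sqrt3}<7.1\cdot10^{-4}$, so

$$\sum_{l\ge2}l^2\varepsilon^{l^2-4/3}<0.003.\tag{6}$$

Therefore

$$N=8\pi^2\sum_{l\ge1}\varepsilon^{l^2}F'(c_l)\,c_l'\tag{7}$$

differs from its first term by less than 0.3 percent. In particular $N>0$.

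*Proof of (i).* We have

$$F''/F=\sum_\nu h_\nu(H-h_\nu)\ge h_3H,$$

and $h_3\ge e^{-3t}/2\ge\varepsilon^3/2$. Differentiate (7) with respect to $C$. The term $l=2$ is positive, so (5) gives

$$N_C\ge8\pi^2\varepsilon F'(C)\Big[\frac{\varepsilon^3}2-\sum_{l\ge3}\frac{l^4}3\varepsilon^{l^2-4/3}\Big]>0 .$$

Since $C$ decreases with $X$, this proves (i).

*Proof of (ii).* We first show that, for $-1\le C\le 1$,

$$6.15-\frac1{2Y}\ \le\ a-\partial_Y\ln F'\ \le\ 4.3\,a.\tag{8}$$

The function $\chi(u)=u\sinh u/(C+\cosh u)$ increases for $u>0$. Indeed, the numerator of $\chi'$ is smallest at $C=-1$, where it equals $(\sinh u-u)(\cosh u-1)$. Hence each ratio $h_\nu/h_1$ is nonincreasing in $t$.

Write $F'=(Fh_1)(H/h_1)$ and apply the product formula to the first factor. This gives

$$\partial_t\ln F'\le\frac1{2t}-1+\psi(t),\qquad \psi(t)=\sum_{\nu\ \rm even}\frac{\nu}{e^{\nu t}-1}+2\sum_{\nu\ge3\ \rm odd}\frac{\nu}{e^{\nu t}-1}.$$

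Comparison with an integral gives $\psi\le\pi^2/(4t^2)$. The inequality $u^4<5(e^u-1)$ gives $\psi\le1.3/t^4$, because the corresponding weighted sum of $\nu^{-3}$ is less than $0.254$.

Set $b=a/\pi^2$, so that $t=Y/b$. Using $Y^2\ge3/4$, we obtain

$$a-\partial_Y\ln F'+\frac1{2Y}\ \ge\ \pi^2b+\frac1b-\min\Big(2.32\,b^3,\ \frac{\pi^2b}3\Big).$$

There are three ranges of $b$.

- For $b\le0.4$, the expression $\pi^2b+1/b-2.32b^3$ is at least $9.49b+1/b>6.15$.
- On $[0.4,0.75]$ this expression increases, since its derivative is concave and positive at both ends.
- For $b\ge0.75$, we have $2\pi^2b/3+1/b>6.2$.

This proves the lower bound in (8).

For the upper bound, note that $F$ increases with $Y$. The quantity $-t\,\partial_t\ln H$ is the mean of $\chi(\nu t)\le2+\nu t$ with weights $h_\nu$. The ratio $h_\nu(C)/h_\nu(1)$ is nonincreasing in $\nu$, so the mean of $\nu$ is largest at $C=1$. There $\frac12\le h_\nu e^{\nu t}\le2$, so the mean of $\nu-1$ is at most $8/(e^{2t}-1)\le4/t$. Hence

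$$-\partial_Y\ln F'\le(6+t)/Y\le3.3\,a,$$

which completes (8).

Now apply the operator $-\partial_Y-6+1/(2Y)$ to (7). By (8), it multiplies the first term by at least $0.15$. It multiplies the $l$-th term, for $l\ge2$, by a number between $0$ and $2al^2$. By (5), the total of these later terms, relative to the first term of (7), is at most

$$2a\sum_{l\ge2}l^4\varepsilon^{l^2-4/3}\le33\,a\,e^{-4a/\sqrt3}<0.08 .$$

This proves (ii).

*Proof of (iii).* Here $\beta>2.5$. Put $D=Y\partial_Y$, $u=k+lX$ and $\lambda=|\zeta|^2$. Then

$$D^2\Theta_a=\beta\sum_{k,l}G_{kl}\,e^{-\beta(u^2+l^2Y^2)},\qquad G_{kl}=\beta(u^2-l^2Y^2)^2-u^2-l^2Y^2 .$$

Completing the square gives $G_{kl}\ge-2l^2Y^2-0.1$. Combine opposite vectors and divide by $2\beta e^{-\beta\lambda}$. The contributions are as follows.

- The row $l=0$ gives at least $(\beta-1)e^{\beta(\lambda-1)}$.
- The vector $(k,l)=(0,1)$ gives $\beta(Y^2-X^2)^2-\lambda$.
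- The vector $(-1,1)$ gives at least $-(\lambda+1-2X)e^{-\beta(1-2X)}\ge-\lambda$.
- The rest of the row $l=1$ has weights $e^{-\beta(k^2+2kX)}$, whose sum is at most $1/(e^\beta-1)<0.09$. It gives at least $-0.192Y^2$.
- By (6) and $F(1)<1.18$, the rows $l\ge2$ give at least $-0.008Y^2$.

Next, $ue^{-\beta u^2}$ decreases for $u\ge\frac12$. Pairing $k$ with $-k$ therefore gives $-\partial_XF\le2\beta Xe^{-\beta X^2}$. By (7),

$$P/X\le2.01\cdot2\beta e^{-\beta\lambda}.$$

Since (iii) says that $D^2\Theta_a>Y^4P/X$, it remains to prove

$$A:=(\beta-1)e^{\beta(\lambda-1)}+\beta(Y^2-X^2)^2-2\lambda\ >\ 2.01Y^4+0.2Y^2.\tag{9}$$

Write $Y^2=\frac34+\eta$ and $\lambda=1+\delta$. Then $0\le\delta\le\eta$ and $Y^2-X^2=\frac12+\eta+(\eta-\delta)$. Using $\beta>2.5$,

$$(\beta-1)e^{\beta\delta}-2\lambda\ge\beta-3+1.75\,\delta+2.5\,\delta^2,$$

$$\beta(Y^2-X^2)^2\ge\beta(\tfrac12+\eta)^2+1.75(\eta-\delta)+2.5(\eta^2-\delta^2).$$

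Also $\beta(\frac54+\eta)\ge\pi(Y+\frac1{2Y})>4.53$. Adding these bounds gives $A\ge1.53+1.75\eta+5\eta^2$. The difference between the two sides of (9) is thus at least

$$0.249-1.465\,\eta+2.99\,\eta^2,$$

which is positive because its discriminant is negative.

*Proof of (iv).* Now $\varepsilon<0.02$, so $\sum_{l\ge1}l^2\varepsilon^{l^2}\le1.001\varepsilon$. Put

$$B=2.002\,L\varepsilon F(1),\qquad M=\sum_kk^2e^{-\beta k^2}\ge F(1)-1\ge\frac{2F(1)}{e^\beta+2}.$$

Differentiate term by term, and drop the positive contributions of the rows $l\ne0$. This gives

$$YS\ge\beta M-B,\qquad (Y^2S)_Y=(D^2+D)\Theta_a\ge\beta^2M-2B .$$

By (i), $N$ is at most its value at $X=0$. There $-\partial_X^2F\le2\beta F(1)$, so $Y^2N/2\le B$. Finally,

$$\frac{\beta M}{2B}\ge\frac{e^{aY}}{2.002\,Y^2(e^{a/Y}+2)} .$$

Both the right side and its product with $\beta$ increase in $a$ and in $Y$, for $a\ge\pi$ and $Y\ge\frac54$. At $(a,Y)=(\pi,\frac54)$ the right side exceeds $50/45$, and $\beta>1$. Both claims follow. **QED**

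By reflection symmetry, the gradient of $E$ is tangent to the sides of $\Omega$. In particular $YS=XP$ on the unit arc. Together with (iii) and (iv), this gives

$$S>0\ \text{ on }\Omega\setminus\{i,\rho\},\qquad (Y^2S)_Y>0\ \text{ on }\Omega.\tag{10}$$

These are Montgomery's inequalities [10], and they establish (B).

## V. Universality of Fibonacci numbers

### A. Plan of the discussion

**Main theorem.** *Let the interaction be admissible.*

*(a) There is a number $y_c$ with $\frac15<y_c<\frac1{2\sqrt3}$ such that $x=\frac12$ is a nondegenerate minimum for $y>y_c$ and a nondegenerate maximum for $y<y_c$. Exactly two further branches of equilibria leave $(\frac12,y_c)$. They are mirror images, and $|x-\frac12|\sim c\sqrt{y_c-y}$ with $c>0$.*

*(b) These two principal branches extend analytically to all $0<y<y_c$, with $E_{xx}>0$. Their parastichy pairs are $(1,2),(2,3),(3,5),\dots$, and the pair $(m,n)$ ends at the height $y_{\rm bot}$ of (2). Their limits are $\tau^{-1}$ and $\tau^{-2}$, which give the golden angle.*

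*(c) Exactly one curve of equilibria passes through each $\triangle$ point with $2x\notin\mathbb Z$. It extends analytically down to $y=0$, with $E_{xx}>0$, and follows the chain that starts at this point.*

*(d) On the trajectories in (b) and (c), the nearest-neighbor distance exceeds $2/\sqrt5$. With $x_\infty$ given by (3),*

$$|x(y)-x_\infty|<\tfrac45\,y .$$

*(e) Every trajectory defined on an interval $(0,y_0]$ coincides with one of those in (c) for small $y$. If trajectories that agree for small $y$ are identified, taking the limit is a bijection onto the noble numbers.*

The Lucas sequence, for example, is covered by (c) from the pair $(3,4)$ onward. The theorem does not count the minima that appear and disappear inside cells that are not regular.

The plan is to show that every equilibrium in a regular cell, off the lines $2x\in\mathbb Z$, is a nondegenerate minimum. No maximum is then available for a minimum to merge with. Existence and uniqueness follow from the direction of the force at the edges of a tile.

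### B. The energy along a horocycle

Put $d=\xi-X$ and $w=\frac12-X$. Let $s$ be Euclidean arc length on the horocycle (1), oriented upward. The unit tangent is $(\cos\varphi,\sin\varphi)$, where

$$\kappa:=\tan\frac\varphi2=\begin{cases}d/Y,&d\ge0,\\ Y/|d|,&d<0.\end{cases}$$

Hence

$$E_s=S\sin\varphi-P\cos\varphi=\pm\frac{\Phi}{Y^2+d^2},\qquad \Phi=Pd^2+2YSd-Y^2P,\tag{11}$$

with the plus sign for $d\ge0$. Equilibria are the zeros of $E_s$, and at these points $E_{ss}$ has the sign of $E_{xx}$.

The circle has curvature $2/\Delta$, and $|d|=\frac\Delta2\sin\varphi$. So at an equilibrium with $d\ne0$,

$$E_{ss}=E_{XX}\cos^2\varphi+2E_{XY}\cos\varphi\sin\varphi+E_{YY}\sin^2\varphi-P/d .\tag{12}$$

At $d=0$ the formula is $E_{ss}=E_{XX}-2S/Y$.

### C. The trajectories of energy minima

The theorem rests on three statements, each about a single tile.

**Lemma 2.** *Let $\xi\in[\frac12,1]\cup[-2,-1]$. Every equilibrium in the tile has $Y<\frac54$ and $E_{ss}>0$, except possibly those with $X=\xi=\frac12$.*

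**Lemma 3.** *If $\xi\in(\frac12,1)\cup[-2,-1)$, the tile contains exactly one equilibrium at each height between those of its two corners, inclusive, and no others. If $\xi=\pm1$, then $E_s>0$ in the interior.*

*If $\xi=\frac12$, there is a number $Y_c\in(\frac{\sqrt3}2,\frac54)$ such that, on the side $X=\frac12$, $E_{ss}$ has a simple zero at $Y_c$, is positive below it and is negative above it. Off this side there is exactly one equilibrium for each $\Delta\in(Y_c,\frac54]$, and there are no others.*

**Lemma 4.** *Off the lines $2x\in\mathbb Z$, every equilibrium belongs to a cell, and those on the boundary of a tile are $\Box$ or $\triangle$ points. No trajectory stays in one non-regular cell as $y\to0$.*

**Proof of Lemma 2.** If $X$ is $0$ or $\frac12$, then $P=0$ and $\sin\varphi>0$. So $S=0$, and the point is a corner by (10).

At $\rho$, the threefold symmetry makes the Hessian a multiple of the identity, so $E_{ss}=E_{XX}=N>0$. At $i$ we have $E_{XX}=-N$, $E_{XY}=0$, and $E_{YY}>N$ by (iii). There $\frac12\le\kappa\le1$, so $\sin\varphi\ge\frac45$ and again $E_{ss}>0$.

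Now let $0<X<\frac12$. Then $P,S>0$ and $T:=\tan\varphi=P/S>0$. We have $\kappa\ge w/Y$. This is clear for $\xi\ge\frac12$, and for $-2\le\xi\le-1$ it follows from $Y^2\ge1-X^2\ge(2+X)w$. Thus

$$T\ge2\kappa\ge2w/Y.$$

Since $P\le Nw$, we get $S\le YN/2$. By (iv), $Y<\frac54$.

Parts (i)–(iii) of Lemma 1 give

$$E_{XX}\ge2\pi P\cot2\pi w,\qquad E_{XY}\ge\Big(6-\frac1{2Y}\Big)P,\qquad E_{YY}\ge\frac{Y^2P}X-\frac P{YT}.$$

For $d>0$ we have $w\le d\le1-X$, and the identity $T/\kappa=2+\kappa T$ gives

$$\frac{1+T^2}d=\frac1d+\frac{2T}Y+\frac{d\,T^2}{Y^2}\le\frac1w+\frac{2T}Y+\frac{(1-X)T^2}{Y^2}.$$

For $d<0$ the same upper bound holds trivially. Substituting in (12),

$$\frac{E_{ss}}{P\cos^2\varphi}\ge\Big(2\pi\cot2\pi w-\frac1w\Big)+\Big(12-\frac4Y\Big)T+\Big(\frac{Y^2}X-\frac{1-X}{Y^2}\Big)T^2.$$

We bound the three terms in turn. The partial fraction expansion of the cotangent gives

$$\frac1w-2\pi\cot2\pi w=\sum_{j\ge1}\frac{8w}{j^2-4w^2}\le14w+\frac{8w^3}{X(1-X)}.$$

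Here the term $j=1$ is kept exactly, and the rest are bounded using $\sum_{j\ge2}(j^2-1)^{-1}=\frac34$.

The second term is at least $(24/Y-8/Y^2)w$. For $\frac{\sqrt3}2\le Y\le\frac54$ this is at least $14.08\,w$.

Since $Y^2\ge1-X$, the third term is at least

$$Y^2\Big(\frac1X-\frac1{1-X}\Big)\frac{4w^2}{Y^2}=\frac{8w^3}{X(1-X)}.$$

Altogether,

$$E_{ss}\ge0.08\,wP\cos^2\varphi>0.\tag{13}$$

**QED**

**Proof of Lemma 3.** Where $\varphi>\pi/2$ we have $E_s>0$, by (10) and (11). On the quarter circle $\varphi\le\pi/2$ both coordinates increase, so its intersection with $\Omega$ is a single arc. By Lemma 2, $E_s$ can cross zero on this arc only upward, apart from the excluded endpoint when $\xi=\frac12$.

The arc begins either on the side $X=0$ above $i$, or on the unit arc. In the first case $E_s>0$ at the start, so there is no equilibrium.

The second case occurs exactly at the heights between those of the corners. Indeed, $\Delta$ is monotone along the unit arc, since its derivative has the sign of $X(1+\xi^2)-2\xi$. At the starting point, $YS=XP$ gives

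$$E_s=\frac PY\sin(\varphi-\arg\zeta),\qquad \tan\frac{\arg\zeta}2=\frac{1-X}Y=\frac Y{1+X}.$$

If $\xi=\pm1$, or if the arc starts at a corner, $E_s$ vanishes at the start and is positive afterward. Otherwise $E_s<0$ at the start. For $\xi\ne\frac12$, the arc then ends at $X=\frac12$ or at $\varphi=\pi/2$, where $E_s>0$. So it contains exactly one zero.

Now let $\xi=\frac12$. The arc ends at $X=\frac12$, $Y=\Delta$, where $E_s=0$ and

$$Y^2E_{ss}=Y^2N-2YS.$$

This quantity is positive at $\rho$. It has negative derivative up to $Y=\frac54$ by (ii) and (iii), and it is negative from there on by (iv). This defines $Y_c$.

If $\frac{\sqrt3}2<\Delta<Y_c$, then $E_s$ is negative at the start and just before the end, so it has no zero in between. If $Y_c<\Delta<\frac54$, it changes sign exactly once. The value $\Delta=\frac54$ corresponds to the corner $i$. At $\Delta=Y_c$ there is no interior zero, because such a zero would be nondegenerate and would persist for smaller $\Delta$. **QED**

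**Proof of Lemma 4.** The sides of the tiles lie on mirrors of the modular group. Along them the gradient is tangent to the side, and it vanishes only at the corners. At an equilibrium, a nonzero gradient is vertical. The only mirrors with a vertical tangent are the lines $2x\in\mathbb Z$. This proves the statement about boundaries.

In the interior of a tile $P>0$, so there are no equilibria when $\xi=\infty$. At a fixed interior point of $\Omega$, $\Phi$ is a convex quadratic in $\xi$. It is negative at $\xi=X$. By Lemma 3 it is positive at $\xi=1$ and negative at $\xi=-1$. Its roots therefore lie in $(X,1)$ and $(-\infty,-1)$, and these labels belong to cells.

Now consider a non-regular cell. In its lower tile, $\Phi=0$ forces $Y<|d|$ at interior points. Hence the heights $y$ of the equilibria there are bounded below.

In its upper tile $\xi<\frac12$. Interior equilibria satisfy $0<X<\xi$ and

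$$R:=\frac{2dYS}{(Y^2-d^2)P}=1.$$

By (ii) and (10),

$$\partial_Y\ln R\ge6-\frac3{2Y}-\frac{2Y}{Y^2-1/4}>0.8.$$

On the unit arc $R<1$, because $\xi<1$. So there is exactly one equilibrium for each $X\in(0,\xi)$, and its horocycle has a diameter $\Delta(X)$ depending smoothly on $X$. By (iv), $R>2\pi d$ at $Y=\frac54$. Hence $\Delta(X)$ is bounded on every interval $(0,X_0]$ with $X_0<\xi$.

Use $(X,\Delta)$ as coordinates. Then $E_s$ has the sign of $R-1$, and $R_\Delta>0$. At a local minimum $R_X\ge0$, and so $\Delta'(X)\le0$.

Along a trajectory, $X$ is a continuous injective function of $\Delta$, so it must decrease as $\Delta$ grows. It therefore stays in some interval $(0,X_0]$. Thus $\Delta$ is bounded, and $y$ cannot tend to zero. **QED**

### D. Proof of the main theorem

*(a)* The axis $x=\frac12$ consists of equilibria by symmetry, and it splits into three parts.

- For $y\ge\frac{\sqrt3}2$ it is a side of $\Omega$, and $E_{xx}=N>0$.
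- For $\frac1{2\sqrt3}\le y\le\frac{\sqrt3}2$ it consists of the unit arcs of tiles with $\xi=\pm1$, and Lemma 2 applies.
- For $y\le\frac1{2\sqrt3}$, the map $\zeta=(z-1)/(2z-1)$ takes it to the side $X=\frac12$ of a tile with $\xi=\frac12$, with $Y=1/(4y)$.

Lemma 3 now gives $y_c=1/(4Y_c)$. As $y\uparrow y_c$, the off-axis equilibrium tends to the axis, since no other limit point is available.

Near this point write $E_x=(x-\frac12)K(v,y)$, where $v=(x-\frac12)^2$ and $K$ is analytic. We have $K_y\ne0$, so the off-axis equilibria form a single curve

$$y=y_c-c_1v^j+\dots,\qquad c_1>0,\quad j\ge1.$$

On this curve $E_{xx}=2vK_v=O(v^j)$. But (13) bounds $E_{xx}$ below by a positive multiple of $v$. Hence $j=1$.

*(b), (c)* By Lemmas 2 and 3 and compactness, the off-axis equilibria in a regular cell form a continuous graph over $y$. It runs from the top, through the $\Box$ point, to the bottom. For the pair $(1,2)$ it starts at the bifurcation point instead of the top.

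The graphs in successive cells join at the $\triangle$ points. Since $E_{xx}>0$ on them, the implicit function theorem shows that their union is analytic and that no other equilibria lie nearby. The heights (2) tend to zero along a chain. The principal chains start with $q/n=1/2$ and $p/m=1/1$ or $0/1$, for which (3) gives $\tau^{-1}$ and $\tau^{-2}$.

*(d)* The squared nearest-neighbor distance is $1/Y>\frac45$.

The ratio $|x-x_\infty|/y$ is the hyperbolic sine of the distance from $z$ to the vertical geodesic above $x_\infty$. In the $\zeta$ plane this geodesic joins $\xi$ to $\xi'$, where $\xi'=-\tau$ in an upper tile and $\xi'=1/\tau$ in a lower one. Thus

$$\frac{|x-x_\infty|}y=\frac{|Y^2+(X-\xi)(X-\xi')|}{|\xi-\xi'|\,Y}.$$

In both cases $-\tau\le(X-\xi)(X-\xi')\le0$ and $|\xi-\xi'|\ge\tau$. Since $\frac{\sqrt3}2\le Y<\frac54$, the ratio is less than $5/(4\tau)<\frac45$.

*(e)* A trajectory cannot meet the lines $x\in\mathbb Z$. There $E_{xx}=-N$ for $y\ge1$, and $E_{ss}=-N-2S/Y$ for $y\le1$.

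If it meets a line $x\in\frac12+\mathbb Z$, then by (a) it continues along a principal branch, up to an integer shift. If it meets a regular cell elsewhere, local uniqueness makes it follow the chain of that cell.

Otherwise it avoids all $\triangle$ points. By Lemma 4 and connectedness it then stays in a single non-regular cell, which the same lemma forbids.

Finally, (3) implies that $p/m$ and $q/n$ are consecutive convergents of $x_\infty$ [12, Theorem 172]. So two chains with the same limit eventually agree. Conversely, two sufficiently late consecutive convergents of any noble number define a cell with that limit. **QED**

## VI. Robustness of the problem

### A. Changing density and finite growth rate

Lemmas 2 and 3 can be applied at each height separately. Suppose that the admissible interaction varies with $y$, with $E_x$ and $E_{xx}$ remaining continuous. A change of density is a special case. Then the trajectories in (c) still exist, are continuous and stable, and satisfy (d).

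Compression also need not be infinitely slow. Fix an admissible interaction and a trajectory $x_*(y)$ from (c). Consider the overdamped motion

$$\dot x=-y^2E_x+y\,b(t),\qquad \dot y=-y\,e(t).$$

Here $e\ge0$ is the strain rate, with $\int e\,dt=\infty$, and $b$ is an arbitrary continuous disturbance.

**Corollary.** *There are constants $\epsilon_0,C_0>0$ with the following property. If $|b|,e\le\epsilon\le\epsilon_0$ and the motion starts on $x_*$, then $|x-x_*(y)|\le C_0\epsilon y$ at all times. In particular, $x\to x_\infty$.*

**Proof.** Along the chain, $m/n$ stays in a compact subset of $(\frac12,1)$, and $Y<\frac54$. Lemma 2 and compactness give $y^2E_{xx}\ge2c>0$ on $x_*$.

By modular invariance, $y^2E_{xy}$ and $y^3E_{xxx}$ are bounded within any fixed hyperbolic distance of $x_*$. So $x_*'=-E_{xy}/E_{xx}$ is bounded.

Put $u=(x-x_*)/y$. For $|u|$ below a fixed constant, $u\,yE_x\ge cu^2$. Since

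$$\dot u=-yE_x+b+e\,(x_*'+u),$$

we get $d|u|/dt\le-c|u|+C_1\epsilon$ in this range. For small $\epsilon$, the interval $|u|\le C_1\epsilon/c$ is therefore invariant. **QED**

### B. Repulsion alone is not enough

Convex repulsion is known not to guarantee that the triangular lattice is the ground state [13]. The next result shows that no finite number of the sign conditions in Sec. IV A guarantees the Fibonacci rule.

**Theorem 2.** *For any integers $k\ge1$ and $J\ge2$, there is a smooth, rapidly decreasing $f$ with $(-1)^jf^{(j)}>0$ for $0\le j\le k$ and the following property. The principal trajectory leaves $x=\frac12$ continuously and passes, through nondegenerate minima, along the pairs*

$$(1,2),\ (2,3),\ (2,5),\ \dots,\ (2,2J+1).$$

**Proof.** The idea is to hide a potential well under a very broad Gaussian, which exerts almost no force on a lattice.

Choose a smooth $g$ supported in $[\frac13,1]$, equal to $(Q-\frac12)^2-1$ near $Q=\frac12$, and with $g'>0$ on $(\frac12,1)$. Put

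$$f(Q)=g(Q)+\delta e^{-\pi Q}+\alpha^{-k-1}e^{-\alpha Q}.$$

We will choose $\delta$ small first, and then $\alpha$. For small $\alpha$, the last term dominates the first $k$ derivatives of $g$ on $[0,1]$, so the sign conditions hold.

Up to a constant, the energy is

$$W+\delta\Theta_\pi+\alpha^{-k-1}(\Theta_\alpha-\pi/\alpha),$$

where $W$ is the lattice sum of $g$. By Poisson summation, the last term tends to zero with all its derivatives as $\alpha\to0$. This holds locally uniformly, also for slightly complex $x$.

If the shortest vector has squared length $Q>\frac14$, then $W=2g(Q)$. Indeed, at unit density all vectors other than it and its negative then have squared length at least 1.

*The axis.* The interaction $e^{-\pi Q}$ has $y_c<\frac14$. To see this, use

$$\Theta_\pi=\sqrt Y\sum_{j,l}e^{-\pi Y(j^2+l^2)}\cos2\pi jlX.$$

At $\zeta=\frac12+i$ it gives

$$N-2S=-1+4(2\pi-1)e^{-\pi}+4(4\pi^2-4\pi+1)e^{-2\pi}+\dots>0.1,$$

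since the displayed terms exceed $0.12$ and the omitted ones total less than $10^{-3}$ in absolute value. Thus $Y_c>1$.

On the axis, $W_{xx}=0$ for $y\ge\frac14$, and $W_{xx}=16g'(4y)/y>0$ for $\frac18<y<\frac14$. For $y\ge\frac{\sqrt3}2$, both Gaussians contribute positively to $E_{xx}$.

Fix $y_1$ slightly above $\frac18$. Taking $\delta$ and then $\alpha$ small, we obtain $E_{xx}>0$ on the axis for all $y\ge y_1$.

*The branch.* Put $v=(x-\frac12)^2$, so that $Q_{12}=4(v+y^2)/y$. The curve $Q_{12}=\frac12$ is $v=y/8-y^2$. Near it,

$$E_x=(x-\tfrac12)K(v,y),\qquad K=\frac{32}y\Big(Q_{12}-\frac12\Big)+\text{small terms}.$$

The function $K$ extends analytically to slightly negative $v$. The leading part of $K_v$ is $128/y^2>0$.

Fix $y_2>0$, small in terms of $J$. On $[y_2,y_1]$, the implicit function theorem gives a solution $v(y)$ of $K=0$ that is $C^1$-close to $y/8-y^2$. It has a single simple zero near $\frac18$. Above this zero the axis is stable. Below it, the branches $x=\frac12\pm\sqrt{v(y)}$ have $E_{xx}=2vK_v>0$.

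*The pairs.* On the unperturbed branch with $x>\frac12$,

$$\frac{z-1}{2z-1}=X+2i,\qquad X=\frac12-2\sqrt{\frac1{8y}-1}.$$

The shortest vector has $m=2$. When $|X+j|<\frac12$, the next shortest has $m=2j+1$. As $y$ decreases, $X$ crosses $-\frac12,-\frac32,\dots$ transversally. The first $J$ crossings persist under the perturbation, which gives the stated pairs. **QED**

This does not contradict the conditional theorem of [2], because the well creates additional critical points and so violates (B).

## VII. Summary

For all admissible interactions, the Fibonacci rule of the mechanical theory holds with no assumption about continuity or stability. The lattice undergoes a single supercritical bifurcation, at $0.2<y_c<0.289$, and then follows an analytic trajectory to the golden angle. Every other trajectory that survives unlimited compression ends on a generalized Fibonacci chain, with one such trajectory for each noble number. The limiting angle is unchanged by a small finite growth rate and by small disturbances.

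The sign conditions behind this result cannot be cut down to any finite number. A necessary and sufficient condition on the interaction remains unknown.
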